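# Group-like projections and coideal subalgebras without a freeness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirvasitu, Kasprzak and Szulim proved that the left coideal subalgebras of a semisimple Hopf algebra correspond bijectively to its right group-like projections. They also proved that, in any Hopf algebra with bijective antipode, the semisimple $S^2$-stable ones correspond to two-sided group-like projections. We give a short proof of both correspondences from the definitions, over any field. A count of socle dimensions replaces Skryabin's projectivity theory. We also reprove the accompanying finiteness theorem and the classification for Taft algebras.

## 1. The theorem and its history

Let $H$ be a Hopf algebra over a field $k$, with bijective antipode $S$. We write $\Delta(a)=a_1\otimes a_2$, and $\mu$ for the multiplication. A *coideal subalgebra* is a unital subalgebra $N$ with $\Delta(N)\subseteq H\otimes N$. A *normalized integral* of $N$ is an element $P\in N$ with $\varepsilon(P)=1$ and $aP=\varepsilon(a)P=Pa$ for all $a\in N$.

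A nonzero idempotent $P\in H$ is a *right group-like projection* if
$$\Delta(P)(1\otimes P)=P\otimes P=(1\otimes P)\Delta(P).$$
It is a *left* one if these equations hold with $P\otimes 1$ in place of $1\otimes P$, and *two-sided* if it is both. Put
$$N_P=\{a\in H:\Delta(a)(1\otimes P)=a\otimes P=(1\otimes P)\Delta(a)\},$$
$$V_P=\{(\varphi\otimes \mathrm{id})\Delta(P):\varphi\in H^*\}.$$

The following theorem collects the main general results of [CKS]. Its application to Taft algebras is in Section 4.

**Theorem** ([CKS, §§3.1, 3.2, 3.4]).

**(A)** If $P$ is a right group-like projection, then $N_P$ is the largest coideal subalgebra with normalized integral $P$. It is finite-dimensional and determines $P$. Moreover, $N_P=V_P$ if and only if $1\in V_P$.

**(B)** If $N$ is a semisimple coideal subalgebra, then $N=N_P=V_P$ for a unique right group-like projection $P$.

**(C)** A right group-like projection $P$ is two-sided if and only if $S(P)=P$, if and only if $S^2(P)=P$. The map $P\mapsto N_P$ is a bijection from two-sided group-like projections onto semisimple coideal subalgebras $N$ with $S^2(N)=N$.

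**(D)** If $H$ is semisimple, then $P\mapsto N_P$ is a bijection from right group-like projections onto all coideal subalgebras.

In (C) and (D), the inverse map sends $N$ to the central idempotent $P$ of $N$ with $\ker(\varepsilon|_N)=(1-P)N$.

### Previous proofs

The difficult step is in (D): *every coideal subalgebra of a semisimple Hopf algebra is semisimple*. This is due to Skryabin, and [CKS] quotes it. His proof shows that coideal subalgebras are $H$-simple, proves that relative Hopf modules over such algebras are projective, and then deduces semisimplicity [Sk, Proposition 3.7 and Theorems 3.5, 5.2]. Burciu's argument [Bu, §4] also starts from Skryabin's freeness theorem.

Linchenko's trace method [Li] is elementary, but needs $S^2=\mathrm{id}$ and a restriction on the characteristic. Categorical generalizations appear in [CSZ] and [HS]. The obvious Maschke theorem is false here: a coideal subalgebra with a normalized integral need not be semisimple [SS].

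In [CKS], finite-dimensionality and (B) are deduced from a faithfulness proposition for $V_P$, proved by studying its annihilator as a comodule. Kasprzak [Ka] extends that argument to other integrals. The semisimplicity in (C) is quoted from Koppinen [Ko].

### What is new

The contribution is the proof; the statements are known.

* Section 2 proves the difficult step by one dimension count, in every characteristic. It uses no relative Hopf modules, $H$-simplicity, Frobenius property, duality or traces.
* Section 3 reads finite-dimensionality and (B) directly from the antipode axioms and one standard integral identity. The faithfulness proposition is not needed. The same identity gives the usual Maschke argument for (C), as in [Ko].

The proof of the Theorem assumes only the basic properties of the antipode, the Jordan–Hölder theorem, and elementary facts about semisimple rings and modules. Comparing a numerical invariant before and after tensoring with the regular module is in the spirit of [EO, §2] and [Sk], but no result of those papers is used.

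## 2. The socle count

**Proposition.** *Every coideal subalgebra $N$ of a finite-dimensional semisimple Hopf algebra $H$ is semisimple.*

In this section, modules are finite-dimensional left modules, $k$ is the trivial module, and $d=\dim H$. If $Y$ is an $H$-module and $X$ is an $N$-module, then $N$ acts on $Y\otimes X$ through $\Delta$. By coassociativity, $(Y'\otimes Y)\otimes X\cong Y'\otimes(Y\otimes X)$.

We need two standard observations. First,
$$H\otimes H\cong H^{\oplus d}\quad\text{as $H$-modules.}\tag{1}$$
Indeed, $h\otimes y\mapsto h_1\otimes h_2y$ carries the action on the first factor to the diagonal action. Its inverse is $h\otimes y\mapsto h_1\otimes S(h_2)y$.

Second, for an $N$-module $X$, let $X^{ss}$ be the direct sum of its composition factors. Let $s(X)$ be the $k$-dimension of its socle, that is, of its largest semisimple submodule. For a submodule $X'\subseteq X$ we have $s(X)\le s(X')+s(X/X')$, because the natural map $\operatorname{soc}X\to\operatorname{soc}(X/X')$ has kernel $\operatorname{soc}X'$. Tensoring a composition series of $X$ with $Y$ gives a filtration of $Y\otimes X$ whose successive quotients have direct sum $Y\otimes X^{ss}$. Hence
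$$(Y\otimes X)^{ss}\cong(Y\otimes X^{ss})^{ss},\qquad s(Y\otimes X)\le s(Y\otimes X^{ss}).\tag{2}$$

*Proof of the Proposition.* Put $L=(H|_N)^{ss}$ and $M=H\otimes L$. By (2) and (1), $M^{ss}\cong(H\otimes H|_N)^{ss}\cong L^{\oplus d}$. Using (1) again, we obtain
$$H\otimes M^{ss}\;\cong\; M^{\oplus d}\;\cong\;(H\otimes H)\otimes L\;\cong\;H\otimes M .$$
Since $H$ is semisimple, the counit splits, so $H\cong k\oplus K$ as $H$-modules. Taking socle dimensions at the two ends of the display and applying (2) gives
$$s(M^{ss})+s(K\otimes M^{ss})=s(M)+s(K\otimes M)\le s(M)+s(K\otimes M^{ss}).$$
Thus $s(M)\ge s(M^{ss})=\dim M$, so $M$ is semisimple.

Finally, $k$ is a composition factor of $H|_N$, and hence a summand of $L$. This gives inclusions of $N$-modules $N\subseteq H\cong H\otimes k\subseteq M$. Therefore $N$ is semisimple. ∎

## 3. Proof of the Theorem

### Part (A)

Suppose a coideal subalgebra $N$ has a normalized integral $P$. Then $P^2=P\neq0$. For $a\in N$, the inclusion $\Delta(a)\in H\otimes N$ gives
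$$\Delta(a)(1\otimes P)=a\otimes P=(1\otimes P)\Delta(a).\tag{3}$$
So $P$ is a right group-like projection, and $V_P\subseteq N\subseteq N_P$. Any other normalized integral $P'$ of $N$ satisfies $P'=PP'=P$.

Conversely, let $P$ be a right group-like projection. The equations (3) define a unital subalgebra $N_P$ containing $P$. Applying $\Delta\otimes\mathrm{id}$ to (3), and then $\varphi\in H^*$ to the first factor, shows that $\varphi(a_1)a_2\in N_P$ whenever $a\in N_P$. So $N_P$ is a coideal subalgebra. Applying $\varepsilon\otimes\mathrm{id}$ to (3) gives $aP=\varepsilon(a)P=Pa$, and taking $a=P$ gives $\varepsilon(P)=1$. Thus $P$ is the unique normalized integral of $N_P$, and $N_P$ is the largest coideal subalgebra with this integral.

Write $\Delta(P)=\sum_{i=1}^r S(u_i)\otimes v_i$ with $r$ minimal. Then the $u_i$ are linearly independent and the $v_i$ form a basis of $V_P$. The two antipode axioms give
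$$\sum_i v_iu_i=P_2S^{-1}(P_1)=1,\qquad \sum_i S^2(u_i)v_i=S(P_1)P_2=1.\tag{4}$$
We also have the standard integral identity
$$\sum_i av_i\otimes u_i=\sum_i v_i\otimes u_ia\qquad(a\in N_P).\tag{5}$$
To prove it, apply the linear map $b\otimes c\mapsto c_2\otimes S^{-1}(c_1)b$ to the equation $a_1\otimes a_2P=a\otimes P$. The right side becomes $P_2\otimes S^{-1}(P_1)a$. The left side becomes
$$a_3P_2\otimes S^{-1}(P_1)S^{-1}(a_2)a_1=aP_2\otimes S^{-1}(P_1).$$

Since the $u_i$ are independent, (5) gives $av_i\in V_P$. So $V_P$ is a left ideal of $N_P$, and it equals $N_P$ exactly when it contains $1$. Furthermore, by (4), every $a\in N_P$ satisfies
$$a=\sum_i(av_i)u_i\in\operatorname{span}\{v_ju_i:1\le i,j\le r\}.$$
Hence $\dim N_P\le r^2$. ∎

This bound used only the first equation in (3). It therefore holds for the algebra defined by that equation alone. Passing to $H^{\mathrm{op}}$ gives the same bound for the algebra defined by the second equation alone. These are the one-sided variants of $N_P$ considered in [CKS].

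### Part (B)

Let $N$ be semisimple. Then $\ker(\varepsilon|_N)=(1-P)N$ for a central idempotent $P$ of $N$, and $P$ is a normalized integral. By the proof of (A), $P$ is a right group-like projection, $V_P\subseteq N\subseteq N_P$, and $V_P$ is a left ideal of $N$.

Write $V_P=Nq$ with $q$ idempotent. Then $v_i(1-q)=0$ for all $i$, so (4) gives
$$1-q=\sum_iS^2(u_i)v_i(1-q)=0.$$
Thus $1\in V_P$. Now (A) gives $V_P=N=N_P$ and the uniqueness of $P$. ∎

### Part (C)

The criteria for two-sidedness are short computations, essentially those of [CKS]. Let $P$ be a right group-like projection. Applying $\mu(S\otimes\mathrm{id})$ to $\Delta(P)(1\otimes P)=P\otimes P$ gives
$$P=S(P)P.\tag{6}$$
If $P$ is two-sided, the same map applied to $\Delta(P)(P\otimes1)=P\otimes P$ gives $S(P)=S(P)P=P$.

Conversely, suppose $S(P)=P$. The anti-automorphism $\theta(b\otimes c)=S(c)\otimes S(b)$ of $H\otimes H$ fixes $\Delta(P)$ and $P\otimes P$, and exchanges $1\otimes P$ with $P\otimes1$. It turns the right group-like equations into the left ones, so $P$ is two-sided.

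Clearly $S(P)=P$ implies $S^2(P)=P$. If $S^2(P)=P$, then applying $S$ to (6) gives $S(P)=S(P)S^2(P)=S(P)P=P$.

Since $S^2$ is a Hopf automorphism, $S^2(N_P)=N_{S^2(P)}$. By (A), it follows that $S^2(N_P)=N_P$ if and only if $P$ is two-sided. In view of (A) and (B), it remains only to show that $N_P$ is semisimple in this case.

If $S(P)=P$, then $\Delta(P)=S(P_2)\otimes S(P_1)$, and so
$$\sum_i v_i\otimes u_i=P_2\otimes S^{-1}(P_1)=S(P_1)\otimes P_2\in H\otimes N_P .$$
Hence the $u_i$, as well as the $v_i$, lie in $N_P$. Let $p$ be a linear projection of an $N_P$-module onto a submodule. By (4) and (5), the map $z\mapsto\sum_i v_i\,p(u_iz)$ is an $N_P$-linear projection onto that submodule. So $N_P$ is semisimple. ∎

### Part (D)

Let $H$ be semisimple. Parts (B) and (A), applied to $N=H$, show that $H$ is finite-dimensional. By the Proposition, every coideal subalgebra is semisimple. So $P\mapsto N_P$ is surjective by (B) and injective by (A). The description of the inverse map was obtained in the proof of (B). ∎

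## 4. Taft algebras

Let $n\ge2$ and let $\omega\in k$ be a primitive $n$-th root of unity. In particular, $n\ne0$ in $k$. The Taft algebra $T$ has basis $x^ig^j$ for $0\le i,j<n$, with
$$g^n=1,\quad x^n=0,\quad gx=\omega xg,\quad \Delta(g)=g\otimes g,\quad\Delta(x)=x\otimes1+g\otimes x.$$

**Corollary** ([CKS, §4]). *The coideal subalgebras of $T$, listed without repetition, are:*

1. *$k[g^m]$ for $m\mid n$. These are semisimple, and correspond to the two-sided group-like projections $\frac mn\sum_{i=0}^{n/m-1}g^{mi}$.*
2. *$k[g+\beta x]$ for $\beta\in k^\times$. These are semisimple, and correspond to the right group-like projections $\frac1n\sum_{i=0}^{n-1}(g+\beta x)^i$, which are not two-sided.*
3. *The subalgebras $\langle x,g^m\rangle$ for $m\mid n$. These are not semisimple and have no normalized integral.*

*There are no other right group-like projections. The Hopf automorphism group fixes each member of families 1 and 3, and acts transitively on family 2.*

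The proof uses a skew derivation, as Shimizu and Sugitani [SS, §3] do for a larger class of Hopf algebras in characteristic zero.

*Proof.* The quantum binomial formula gives
$$\Delta(x^ig^j)=\sum_{l=0}^i\binom il_{\!\omega}\,x^lg^{i-l+j}\otimes x^{i-l}g^j.$$
Let $N$ be a coideal subalgebra, and apply functionals to the first factor. The terms with $l=0$ show that $N$ is stable under the coordinate projections $\pi_t$ onto $\operatorname{span}\{x^ig^j:i+j\equiv t \bmod n\}$. The terms with $l=1$ show that it is stable under
$$\partial(x^ig^j)=(1+\omega+\dots+\omega^{i-1})\,x^{i-1}g^j.$$
The operator $\partial$ kills $k[g]$ and lowers each positive $x$-degree by exactly one.

By stability under the $\pi_t$, the algebra $N\cap k[g]$ is spanned by powers of $g$. It therefore equals $k[g^m]$ for some $m\mid n$.

Suppose $N\not\subseteq k[g]$. Applying a power of $\partial$, then a suitable $\pi_t$, and rescaling, we find an element $(x+\alpha g)g^j\in N$ with $\alpha\in k$. Applying $\partial$ once more gives $g^j\in N$. Hence $z=x+\alpha g\in N$.

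If $h\in N$ has leading term $x^ic$ with $c\in k[g]$, then $\partial^ih$ is a nonzero multiple of $c$. So $c\in k[g^m]$, and $h-z^ic\in N$ has smaller degree. By induction, $N=\langle z,g^m\rangle$. There are three cases.

* If $\alpha=0$, then $N$ is in family 3.
* If $\alpha\ne0$ and $m=n$, then $N$ is in family 2.
* If $\alpha\ne0$ and $m<n$, then $g^mzg^{-m}-\omega^mz=(1-\omega^m)\alpha g$ shows that $N=T=\langle x,g\rangle$.

Conversely, the coproducts of the generators show that all the listed algebras are coideal subalgebras.

The algebra $k[g^m]\cong k[t]/(t^{n/m}-1)$ is semisimple of dimension $n/m$. The quantum binomial formula gives $(g+\beta x)^n=1$, and the lower powers of $g+\beta x$ have distinct degrees. So $k[g+\beta x]\cong k[t]/(t^n-1)$ is semisimple. Its elements of degree at most one form $\operatorname{span}\{1,g+\beta x\}$, which determines $\beta$. In both families the stated averages are the normalized integrals. Since $S^2(g)=g$ and $S^2(x)=\omega^{-1}x$, the members of family 1 are $S^2$-stable and those of family 2 are not.

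The algebra $\langle x,g^m\rangle$ has dimension $n^2/m$. It has no normalized integral, because $xP=0$ forces $P\in x^{n-1}k[g]\subseteq\ker\varepsilon$. In particular it is not semisimple. All the assertions about projections now follow from (A)–(C).

Hopf automorphisms preserve dimension, semisimplicity and $S^2$-stability. They therefore fix each member of families 1 and 3 and permute family 2. The automorphisms $g\mapsto g$, $x\mapsto\beta x$ act transitively on family 2. ∎

## 5. Two complements

Neither of these is needed above.

**Further criteria for two-sidedness.** For completeness, we derive the remaining criteria of [CKS].

* *A right group-like projection $P$ is two-sided if and only if it commutes with $S(P)$.* Applying $\mu(\mathrm{id}\otimes S)$ to $(1\otimes P)\Delta(P)=P\otimes P$ gives $S(P)=PS(P)$. By (6), commutation is therefore equivalent to $S(P)=P$.

* *It is two-sided if and only if $\Delta(P)\in S(N_P)\otimes N_P$.* Necessity was shown in the proof of (C). Conversely, applying $\mathrm{id}\otimes\varepsilon$ gives $S^{-1}(P)\in N_P$. So $P$ commutes with $S^{-1}(P)$, and hence with $S(P)$.

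* *A nonzero idempotent $P$ with $\Delta(P)(1\otimes P)=\Delta(P)(P\otimes1)$ is a two-sided group-like projection.* Applying $\varepsilon\otimes\mathrm{id}$ to the hypothesis gives $\varepsilon(P)=1$, and applying $\mu(S\otimes\mathrm{id})$ gives $P=S(P)$. Applying $b\otimes c\mapsto b_1\otimes S(b_2)c$ gives $P\otimes P=PP_1\otimes S(P_2)$, so $(P\otimes1)\Delta(P)=P\otimes P$. The other three equations follow by using $\theta$, the hypothesis, and $\theta$ again.

The versions for left group-like projections follow by passing to $H^{\mathrm{op,cop}}$.

**Stability of the radical.** The socle count also proves a more general known fact (compare [HS, Proposition 4.6]). Let $H$ be semisimple, let $A$ be a finite-dimensional left $H$-comodule algebra, and let $X$ be a finite-dimensional semisimple $A$-module. Put $L=(H\otimes X)^{ss}$ and $M=H\otimes L$.

As before, $M^{ss}\cong L^{\oplus d}$, and the same count shows that $M$ is semisimple. Since $k$ is a summand of $H$, the module $X$ is a summand of $L$. Hence $H\otimes X$ is semisimple. Taking $X=A/J$, where $J$ is the Jacobson radical, we see that $J$ kills $1\otimes1\in H\otimes A/J$. So the coaction maps $J$ into $H\otimes J$.
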